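\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\phi}{\varphi}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Jointly invertible weighted composition operators]{Jointly invertible weighted composition operators and the corona theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 30H80; 47B33. Secondary: 30H30}

\begin{abstract}
Let $f_1,\ldots,f_n$ be bounded analytic functions on the open unit disk such that $\sum|f_j|$ is bounded away from $0$. We show that the equation $\sum f_jg_j=1$ has bounded analytic solutions that are, at each point of the disk, as smooth as the data are near that point. From this function-theoretic result we deduce the corona theorem for the algebra of bounded functions in the little Bloch space and for the multiplier algebra of every automorphism-invariant weighted Hardy space $H^2(\beta)$. On each such $H^2(\beta)$, a row of weighted composition operators with automorphic symbols is therefore surjective exactly when its weights are jointly bounded away from $0$, and it then has a right inverse made of weighted composition operators.
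\end{abstract}

\maketitle

\section{Introduction}

This paper grows out of two theorems on invertibility. The first is due to Bourdon \cite[Corollary 2.3 and Theorem 3.3]{Bo}. On a wide range of automorphism-invariant spaces of analytic functions on the unit disk $\D$, the weighted composition operator $W_{\psi,\phi}\colon F\mapsto\psi\cdot(F\circ\phi)$ is invertible precisely when $\phi$ is an automorphism of $\D$ and $\psi$ is invertible in the multiplier algebra; see \cite{AV} and \cite{CHL} for later developments. The second is Carleson's corona theorem \cite{Ca}, which decides from their moduli whether finitely many functions are jointly invertible in $H^\infty$. Bourdon's theorem moves the question of invertibility into the multiplier algebra, and Carleson's answers it, even for several operators at once, when that algebra is $H^\infty$. We answer it for all automorphism-invariant weighted Hardy spaces. The answer comes from a sharpening of the corona theorem whose statement involves no space of functions.

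We say that an algebra $A$ of bounded analytic functions on $\D$ has the {\em corona property} if, whenever $f_1,\ldots,f_n\in A$ and $\inf_\D\sum|f_j|>0$, there are $g_1,\ldots,g_n\in A$ with $\sum f_jg_j=1$. For a unital Banach algebra $A$, this means that the evaluations at points of $\D$ are dense in its maximal ideal space.

Given positive numbers $\beta(k)$ with $\liminf\beta(k)^{1/k}\ge1$, the {\em weighted Hardy space} $H^2(\beta)$ is the space of power series $F$ for which
$$
\|F\|^2=\sum_{k=0}^\infty|\hat F(k)|^2\beta(k)^2<\infty .
$$
Lef\`evre, Li, Queff\'elec, and Rodr\'iguez-Piazza \cite{LLQR} proved that $H^2(\beta)$ is invariant under composition with all automorphisms of $\D$ if and only if $\beta$ is {\em slowly oscillating}, that is, for some constant $C$,
\begin{equation}\label{SO}
C^{-1}\le\beta(m)/\beta(k)\le C\quad\text{whenever }k/2\le m\le2k .
\end{equation}
Such weights may be far from monotone. For example, $\beta(k)=(k+1)^{5\sin\log\log(k+3)}$ imitates a Sobolev weight on some ranges of frequencies and a Bergman weight on others.

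The corona property is known for many algebras defined by smoothness. Tolokonnikov \cite{To} established it for a number of classical scales, including the multipliers of the Dirichlet space, and Nicolau \cite{Ni} for the bounded functions in certain Besov spaces. Multiplier algebras of Dirichlet-type spaces are treated, with the aid of the complete Pick property, in \cite{Tr}, \cite{KT}, \cite{CSW}, and \cite{Lu}. For general radially weighted Besov spaces, the case of one function is in \cite{APRSS}. On the other hand, there is a weighted Hardy space, even one having the complete Pick property, whose multiplier algebra lacks the corona property \cite{AHMR}. Here we show that automorphism invariance alone is enough (Theorem~\ref{WH}).

Sundberg and Wolff \cite{SW} obtained the corona property for a family of algebras that includes $H^\infty\cap VMOA$. The larger algebra $H^\infty\cap\B_0$, where $\B_0$ is the little Bloch space, behaves quite differently; it contains infinite Blaschke products, for instance (see \cite{Bi}). To our knowledge its corona problem has been open. We solve it in Theorem~\ref{LB}.

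Both results follow from Theorem~\ref{MT}, which is proved in Section 2. We use the standard reduction to a $\dbar$-equation, Wolff's observation that the data of this equation have a derivative of quadratic size (see \cite[Chapter VIII]{Ga}), and Jones's idea \cite{Jo} of damping a Cauchy kernel with an exponential factor. Jones's factor at a point feels all the oscillation of the data between that point and the circle. Our main task is to replace it with one that responds only to nearby oscillation (Lemma~\ref{PHI}). The nonlinear step in Lemma~\ref{RIC} is in the spirit of the constructions of Uchiyama \cite{Uc} and of Berndtsson and Ransford \cite{BR}. Section 3 contains the applications.

\section{Joint invertibility with local control of smoothness}

Let $d$ be the hyperbolic distance on $\D$, with length element $2|dz|/(1-|z|^2)$. A positive function $a$ on $\D$ is {\em $M$-moderate} if
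$$
a(z)\le e^{Md(z,w)}a(w)\quad\text{for all }z,w\in\D,
$$
and {\em moderate} if this holds for some $M$. For an analytic function $f=(f_1,\ldots,f_n)$, $1\le n\le\infty$, we write $|f|$ for its $\ell^2$-norm and put
$$
D^Nf(z)=(1-|z|^2)^N|f^{(N)}(z)| .
$$
This section is devoted to the following theorem.

\begin{theorem}\label{MT}
Let $N$ be a positive integer and let $a$ be a bounded $N/2$-moderate function on $\D$. Suppose that $f=(f_1,\ldots,f_n)$, $1\le n\le\infty$, is analytic on $\D$ and that (i) $\delta\le|f|\le1$ for some $\delta>0$ and (ii) $D^Nf/a$ is bounded. Then there is a bounded analytic function $g=(g_1,\ldots,g_n)$ such that $\sum f_jg_j=1$ and $D^Ng/a$ is bounded.
\end{theorem}

The choice $a=1$ gives Carleson's theorem, and $a=(1-|z|^2)^\alpha$ with $N\ge2\alpha$ gives the corona property of the Lipschitz algebras. In general, $a$ need be neither radial nor monotone along radii. It may be extremely small on one region and comparable to $1$ on a region closer to the circle. Of course, most bounded solutions fail the estimate, since any bounded multiple of $(f_2,-f_1,0,\ldots)$ may be added to a solution.

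We prepare for the proof by passing to the upper half-plane $\Pi$. We may assume that $a\le1$. The letters $C$ and $c$ denote positive constants, which may depend on $f$, $a$, $N$, and the order of any derivative involved.

Moderation gives $a(z)\ge c(1-|z|)^{N/2}$. Together with (ii), it also gives $|f^{(N)}(rz)|\le Ca(z)(1-|z|)^{-N}$ for $0\le r\le1$. Integrating along radii, we find that $|f^{(j)}(z)|\le Ca(z)(1-|z|)^{-N}$ for all $j\le N$. Now replace $f$ and $a$ with the $2\pi$-periodic functions $f(e^{iz})$ and $a(e^{iz})$ of $z=x+iy\in\Pi$, keeping their names. The preceding estimate, and the exponential decay of $f^{(N)}$ as $y\to\infty$, show that
\begin{equation}\label{HYP}
y^N|f^{(N)}(z)|\le Ca(z),\qquad z\in\Pi .
\end{equation}
By the Schwarz--Pick lemma, $a$ is $N/2$-moderate for the hyperbolic distance of $\Pi$, which we also call $d$. If $t=\im w$, then
\begin{equation}\label{DIST}
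e^{d(z,w)}\le\frac{|z-\bar w|^2}{yt},\qquad\text{and hence}\qquad a(x+s+it)\le C\Bigl(1+\frac{|s|}t\Bigr)^Na(x+it).
\end{equation}
For $j\ge0$ put $\omega_j(z)=a(z)^{\min(j,N)/N}y^{-j}$. Then
\begin{equation}\label{OM}
\omega_j\omega_k\le\omega_{j+k},\qquad \omega_{j+1}\le\frac{\omega_j}y,\qquad \omega_j(w)\le\Bigl(\frac yt\Bigr)^je^{jd(z,w)/2}\omega_j(z).
\end{equation}
In particular, $\omega_j(x+it)\le(y/t)^{j/2}\omega_j(x+iy)$ when $t\ge y$.

\begin{lemma}\label{DER}
For every $j\ge0$, we have $|f^{(j)}|\le C\omega_j$ on $\Pi$.
\end{lemma}

\begin{proof}
The case $j=0$ is clear, and for $j\ge N$ we apply Cauchy's estimates to \eqref{HYP}. Let $0<j<N$ and put $T=y\,a(z)^{-1/N}\ge y$. On the segment from $x+iT$ to $z$ we have $|f^{(N)}|\le C\omega_N(z)=CT^{-N}$. Since $f$ is bounded, $|f^{(k)}(x+iT)|\le CT^{-k}$ for each $k$. Taylor's formula at $x+iT$ now gives $|f^{(j)}(z)|\le CT^{-j}=C\omega_j(z)$.
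\end{proof}

Write $\hat h(\xi)=\int h(s)e^{-is\xi}\,ds$. Fix a Schwartz function $\eta$ such that $\hat\eta$ is supported in $[1/2,2]$ and $\sum_{l\in\Z}\hat\eta(2^{-l}\xi)=1$ for $\xi>0$. Let $\chi$ be the multiple of $(1+s^2)^{-4N}$ having integral $1$.

The next lemma says that a definite part of the mass $|F|^2\chi$ can be spread over the whole line without changing its first few moments, provided that $F$ is analytic.

\begin{lemma}\label{MOM}
There is $\kappa>0$, depending only on $N$ and $\eta$, with the following property. Let $F(z)=\sum c_ke^{i\xi_kz}$ be a finite sum with $\xi_k\ge0$ and $c_k\in\ell^2$. Then there is a real polynomial $Q$ of degree at most $4N$, the moduli of whose coefficients have sum at most $1$, such that
\begin{equation}\label{H}
h(s)=\Bigl(\kappa|(\eta*F)(0)|^2-\frac{Q(s)}{(1+s^2)^{2N}}|F(s)|^2\Bigr)\chi(s)
\end{equation}
satisfies $\int s^jh(s)\,ds=0$ for $0\le j\le4N$.
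\end{lemma}

\begin{proof}
Let $p$ be a real polynomial of degree at most $4N$ whose coefficient vector has Euclidean length $1$, and put
$$
J(p)=\int p(s)^2|F(s)|^2(1+s^2)^{-2N}\chi(s)\,ds .
$$
Reflect the zeros of $p$ that lie in $\Pi$ across $\R$. This gives a polynomial $p^*=\alpha\prod(z-z_k)$ with $\im z_k\le0$ and $|p^*|=|p|$ on $\R$. We have $1\le|\alpha|\prod(1+|z_k|)$ and $1+|z_k|\le(3+|s|)|s+i-z_k|$ for real $s$. Thus $|p^*(s+i)|\ge(3+|s|)^{-4N}$.

The function $p^*F/(z+i)^{6N}$ belongs to the $\ell^2$-valued Hardy space $H^2(\Pi)$, and the square of its norm is a constant multiple of $J(p)$. Evaluating it at $s+i$, we obtain $|F(s+i)|\le C(1+|s|)^{10N}J(p)^{1/2}$. Now $\eta*F$ is the convolution of $F(\cdot+i)$ with the Schwartz function whose Fourier transform is $e^\xi\hat\eta(\xi)$. Hence
$$
|(\eta*F)(0)|^2\le C_1J(p),
$$
where $C_1$ depends only on $N$ and $\eta$.

In other words, the Gram matrix $\Gamma$ of $1,s,\ldots,s^{4N}$ for the weight $|F|^2(1+s^2)^{-2N}\chi$ is bounded below by $|(\eta*F)(0)|^2/C_1$. If $(\eta*F)(0)=0$, take $Q=0$. Otherwise let $Q$ have coefficient vector $\kappa|(\eta*F)(0)|^2\Gamma^{-1}\mathbf m$, where $\mathbf m=(\int s^j\chi\,ds)_{j=0}^{4N}$. The required moments vanish, and this vector has length at most $\kappa C_1|\mathbf m|$. It remains only to take $\kappa$ small.
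\end{proof}

We measure the oscillation of $f$ near $x+it$ by the bounded function
$$
G(x,t)=\sup_{s\in\R}\,(1+|s|/t)^{-8N}\,t^2|f'(x+s+it)|^2 .
$$

\begin{lemma}\label{PHI}
There are $\epsilon>0$ and a $2\pi$-periodic analytic function $\Phi$ on $\Pi$ such that $y|\Phi'|\le1/4$, $|\Phi^{(j)}|\le C\omega_j$ for $1\le j\le N$, and
\begin{equation}\label{GAIN}
\re\Phi(x+iy)-\re\Phi(x+iy')\ge\epsilon\int_y^{y'}G(x,t)\frac{dt}t-C
\end{equation}
whenever $x\in\R$ and $0<y<y'$.
\end{lemma}

\begin{proof}
{\em Step 1: dyadic pieces.} Put $t_l=2^{-l}$ and $a_l(x)=a(x+it_l)$. Let $R$ be a trigonometric polynomial with frequencies in $[2^{l-2},2^{l+1}]$. Representing $R^{(j)}(\cdot+iy)$ as a convolution of $R$ with a Schwartz function gives, for every $B$ and all $y\ge0$, the standard estimate
\begin{equation}\label{BAND}
|R^{(j)}(x+iy)|\le C_{j,B}\,t_l^{-j}(1+y/t_l)^{-B}\int|R(x+t_ls)|(1+|s|)^{-B}\,ds .
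\end{equation}

Write $f=\sum_{k\ge0}c_ke^{ikz}$ and $P_l=\sum_k\hat\eta(t_lk)c_ke^{ikz}$. Then $f=c_0+\sum P_l$, and $P_l=0$ for $l<0$. The sums $S_l=\sum_{m\le l}P_m$ are uniformly bounded on $\R$, being convolutions of $f-c_0$ with $L^1$-normalized dilates of a single Schwartz function. Likewise, $P_l$ is the convolution of $t_l^Nf^{(N)}(\cdot+it_l)$ with a dilate, to scale $t_l$, of the Schwartz function whose transform is $e^\xi(i\xi)^{-N}\hat\eta(\xi)$. By \eqref{HYP}, \eqref{DIST}, and \eqref{BAND},
\begin{equation}\label{PL}
|P_l^{(j)}(x)|\le Ct_l^{-j}a_l(x),\qquad j\ge0 .
\end{equation}

Define
$$
b_l(x)=\int|P_l(x+t_ls)|^2\chi(s)\,ds .
$$
These functions are uniformly bounded, and $b_l(x+s)\le C(1+|s|/t_l)^{8N}b_l(x)$. By \eqref{BAND} and the Cauchy--Schwarz inequality,
\begin{equation}\label{CZ}
|P_l(x)|^2\le C_0\,b_l(x),
\end{equation}
where $C_0$ depends only on $N$. In the same way, $|P_l'(x+it)|\le Ct_l^{-1}(1+t/t_l)^{-4N-2}b_l(x)^{1/2}$. Since $1+|s|/t_l\le(1+|s|/t)(1+t/t_l)$, we may sum over $l$ and use Cauchy--Schwarz again to get $G(x,t)\le C\sum_l\min(t/t_l,t_l/t)\,b_l(x)$. Hence
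\begin{equation}\label{GB}
\int_y^{y'}G(x,t)\frac{dt}t\le C\sum_{y\le t_l<y'}b_l(x)+C .
\end{equation}

{\em Step 2: a reduction.} Consider sequences $(\Phi_l)_{l\in\Z}$ of $2\pi$-periodic functions, analytic on $\Pi$ and continuous on its closure, that vanish for all sufficiently negative $l$. Call such a sequence {\em admissible} if
\begin{equation}\label{ADM}
|\Phi_l^{(j)}(x+iy)|\le Ct_l^{-j}a_l(x)(1+y/t_l)^{-2N},\qquad0\le j\le N .
\end{equation}
Let $\Phi=\sum\Phi_l$ for an admissible sequence. By \eqref{OM}, the right side of \eqref{ADM} is at most $C(y/t_l)^{j/2}\omega_j(z)$ when $t_l\ge y$, and at most $C(y/t_l)^{3j/2-2N}\omega_j(z)$ when $t_l<y$. Thus $|\Phi^{(j)}|\le C\omega_j$ for $1\le j\le N$. The cases $j=0$ and $j=1$ of \eqref{ADM} also give
$$
\Phi(x+iy)=\sum_{t_l\ge y}\Phi_l(x)+O(1).
$$
In view of \eqref{GB}, a small multiple of $\Phi$ will have all the required properties if
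\begin{equation}\label{GOAL}
\sum_{l\in I}\re\Phi_l\ge\frac\kappa2\sum_{l\in I}b_l-C\quad\text{on }\R
\end{equation}
for every finite interval $I$ of integers. We obtain \eqref{GOAL} by adding two admissible sequences.

{\em Step 3: a sum of squares.} Fix an integer $K\ge20C_0/\kappa$. From now on $C$ and $O(1)$ may depend on $K$. Let $\theta_j=1$ for $|j|\le K$, let $\theta_j=0$ for $|j|\ge2K$, and interpolate linearly in between. Put
$$
F_k=\sum_j\theta_jP_{k+j},\qquad r_m=\sum_j\theta_j\theta_{j+m}.
$$
Because $r_0-r_m=\frac12\sum_j(\theta_{j+m}-\theta_j)^2$, we have $0\le r_0-r_m\le m^2/K$. Uniformly on $\R$ and in the integer $p$,
$$
\sum_{k\le p}|F_k|^2=\sum_{l,l'\le p}r_{l-l'}\langle P_l,P_{l'}\rangle+O(1),
$$
since the two sides, when expanded, differ only in terms with $|l-p|,|l'-p|\le6K$. Subtracting the bounded quantity $r_0|S_p|^2$ from the right side, we get
\begin{equation}\label{SQ}
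\sum_{k\le p}|F_k|^2=-2\sum_{l\le p}\sum_{m\ge1}(r_0-r_m)\re\langle P_l,P_{l-m}\rangle+O(1).
\end{equation}

On $\R$, define
$$
A_l=-2\sum_{m\ge3}(r_0-r_m)\langle P_l,P_{l-m}\rangle=-2\Bigl\langle P_l,\;r_0S_{l-3}-\sum_{3\le m\le4K}r_mP_{l-m}\Bigr\rangle .
$$
This trigonometric polynomial has frequencies in $[2^{l-2},2^{l+1}]$ and satisfies $|A_l|\le Ca_l$. By \eqref{BAND}, the analytic extensions of the $A_l$ form an admissible sequence. We estimate the terms $m=1,2$ of \eqref{SQ} by means of $2|\langle P_l,P_{l-m}\rangle|\le|P_l|^2+|P_{l-m}|^2$. With \eqref{CZ}, this yields
\begin{equation}\label{AL}
\sum_{l\in I}\re A_l\ge\sum_{k\in I}|F_k|^2-\frac{10}K\sum_{l\in I}|P_l|^2-C\ge\sum_{k\in I}|F_k|^2-\frac\kappa2\sum_{l\in I}b_l-C .
\end{equation}

{\em Step 4: spreading the squares.} Let $|l-k|<K$ and $x_0\in\R$. Apply Lemma~\ref{MOM} to $F(z)=F_k(x_0+t_lz)$, and let $h_{x_0}$ be the resulting function \eqref{H}. The formula for $Q$ shows that $h_{x_0}$ depends measurably and $2\pi$-periodically on $x_0$. The Fourier coefficients of $F_k$ and $f$ agree on $[2^{l-1},2^{l+1}]$, so $(\eta*F)(0)=P_l(x_0)$. Since $|Q(s)|\le(1+s^2)^{2N}$ and $\int\chi=1$, it follows that
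\begin{equation}\label{SPR}
\int h_{x_0}\Bigl(\frac{x-x_0}{t_l}\Bigr)\frac{dx_0}{t_l}\ge\kappa\,b_l(x)-|F_k(x)|^2 .
\end{equation}

By \eqref{PL} and \eqref{DIST}, each derivative of $F$ is bounded on $\R$ both by $C$ and by $Ca_l(x_0)(1+|s|)^N$. Therefore
$$
|h_{x_0}^{(j)}(s)|\le Ca_l(x_0)(1+|s|)^{-7N},\qquad j\ge0 .
$$
Thus the derivatives of $\hat h_{x_0}$ of order at most $4N+1$ are bounded by $C_Ba_l(x_0)(1+|\xi|)^{-B}$ for every $B$. Those of order at most $4N$ vanish at $0$. The function
$$
U_{x_0}(z)=\frac1\pi\int_0^\infty\hat h_{x_0}(\xi)e^{iz\xi}\,d\xi
$$
is analytic on $\Pi$ and has real part $h_{x_0}$ on $\R$. Integrating by parts $4N+1$ times, we obtain $|U_{x_0}^{(j)}(z)|\le Ca_l(x_0)(1+|z|)^{-4N-1}$. Set
$$
B_k(z)=\frac1{2K-1}\sum_{|l-k|<K}\int U_{x_0}\Bigl(\frac{z-x_0}{t_l}\Bigr)\frac{dx_0}{t_l}.
$$
This sequence is admissible, by \eqref{DIST} and the inequality
$$
\int(1+|s|)^N(1+|s|+y/t_l)^{-4N-1}\,ds\le C(1+y/t_l)^{-3N}.
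$$
Since the $b_l$ are uniformly bounded, \eqref{SPR} gives
$$
\sum_{k\in I}\re B_k\ge\kappa\sum_{l\in I}b_l-\sum_{k\in I}|F_k|^2-C .
$$
Adding this to \eqref{AL} proves \eqref{GOAL} for $\Phi_l=A_l+B_l$.
\end{proof}

We come to the $\dbar$-equation. Let $\mathcal S$ be the Hilbert space of antisymmetric $n\times n$ matrices with the Hilbert--Schmidt norm, again written $|\cdot|$. Define $\gamma=(\gamma_j)$ and $\mu\colon\Pi\to\mathcal S$ by
$$
\gamma_j=\frac{\bar f_j}{|f|^2},\qquad \mu_{jk}=\gamma_k\dbar\gamma_j-\gamma_j\dbar\gamma_k=\frac{\overline{f_kf_j'-f_jf_k'}}{|f|^4}.
$$
Then $\sum f_j\gamma_j=1$ and $\sum_k\mu_{jk}f_k=\dbar\gamma_j$. Also, $\partial\mu=-2\mu\langle f',f\rangle/|f|^2$. From Lemma~\ref{DER}, \eqref{OM}, and the product and chain rules, we get
\begin{equation}\label{MU}
|\mu|^2+|\partial\mu|\le C|f'|^2,\qquad|\partial_x^j\gamma|\le C\omega_j,\qquad|\partial_x^j\mu|\le C\omega_j/y\quad(j\ge0).
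\end{equation}
The size of $\mu$ is linear in $f'$, whereas the gain in \eqref{GAIN} is quadratic. So we first solve $\dbar u=\mu$ up to an error of quadratic size.

\begin{lemma}\label{RIC}
There is a smooth $2\pi$-periodic function $u\colon\Pi\to\mathcal S$ such that $u$ and $E=\dbar u-\mu$ satisfy $|\partial_x^ju|\le C\omega_j$ and $|\partial_x^jE|\le C\omega_j/y$ for $j\ge0$, and
\begin{equation}\label{ERR}
|E(x+iy)|\le C\int_y^\infty(t/y)^{1/4}|f'(x+it)|^2\,dt .
\end{equation}
\end{lemma}

\begin{proof}
It is enough to treat a small constant multiple of $\mu$, so we may assume that $y|\mu|\le1/8$. For $z\in\Pi$ and $u\in\mathcal S$, put
$$
X(z,u)=\mu-\langle u,\mu\rangle u,\qquad Y(z,u)=-i\mu-i\langle u,\mu\rangle u .
$$
Define $u$ on each vertical line by
$$
u_y=Y(z,u),\qquad u\to0\ \text{ as }y\to\infty .
$$
In the variable $\tau=e^{-y}$ this is a regular initial value problem at $\tau=0$, because $\mu/\tau$ is a smooth function of $(x,\tau)\in\R\times[0,1)$. Along a solution,
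$$
\partial_y(1-|u|^2)=-2\im\langle\mu,u\rangle\,(1-|u|^2).
$$
Thus $|u|<1$, and the solution exists on all of $\Pi$. It is smooth and periodic, and $\partial_x^ju=O(e^{-y})$ as $y\to\infty$.

The derivative $Y_u$ has norm at most $2|\mu|\le1/(4y)$. By Gronwall's inequality,
\begin{equation}\label{GR}
V_y=Y_uV+R,\quad V=O(e^{-y})\quad\Longrightarrow\quad|V(z)|\le\int_y^\infty(t/y)^{1/4}|R(x+it)|\,dt .
\end{equation}
Take $V=\partial_x^ju$ with $j\ge1$, and suppose that the lower derivatives have been estimated. The corresponding $R$ involves $x$-derivatives of $u$ of order less than $j$ only, so $|R|\le C\omega_j/y$ by \eqref{MU} and \eqref{OM}. Hence
$$
|\partial_x^ju(z)|\le C\omega_j(z)\int_y^\infty(t/y)^{1/4-j/2}\frac{dt}t\le C\omega_j(z).
$$

Since $X+iY=2\mu$, we have $2E=u_x-X(z,u)$, and the bounds for $\partial_x^jE$ follow. Moreover,
$$
(2E)_y=Y_u(2E)+(Y_x-X_y)+(Y_uX-X_uY),
$$
where $Y_x$ and $X_y$ are taken with $u$ held fixed. The last bracket is $O(|\mu|^2)$, and
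$$
Y_x-X_y=-2i\bigl(\partial\mu+\langle u,\partial\mu\rangle u\bigr).
$$
Now \eqref{ERR} follows from \eqref{MU} and \eqref{GR}.
\end{proof}

\begin{lemma}\label{DBAR}
There is a smooth $2\pi$-periodic function $v\colon\Pi\to\mathcal S$ such that $\dbar v=E$ and $|\partial_x^jv|\le C\omega_j$ for $0\le j\le N$.
\end{lemma}

\begin{proof}
With $\Phi$ as in Lemma~\ref{PHI}, put
$$
k(z,w)=\frac1{\pi(z-w)}\Bigl(\frac{w-\bar w}{z-\bar w}\Bigr)^{8N+2},\qquad v(z)=\int_\Pi k(z,w)e^{\Phi(w)-\Phi(z)}E(w)\,dA(w).
$$
Write $z=x+iy$ and $w=x+s+it$, and note that $|\Phi(w)-\Phi(z)|\le d(z,w)/4$. We claim that
\begin{equation}\label{ABS}
\int_\Pi\bigl|k(z,w)e^{\Phi(w)-\Phi(z)}E(w)\bigr|\,dA(w)\le C .
\end{equation}

The part of the integral where $t\le2y$ is at most $C\int_{t\le2y}|k|e^{d(z,w)/4}\,dA/t$. By translation and dilation, this quantity is independent of $z$, and it is finite by \eqref{DIST}.

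Where $t>2y$, we have
$$
|k|\le Ct^{-1}(1+|s|/t)^{-8N-3},\qquad|e^{\Phi(w)-\Phi(x+it)}|\le C(1+|s|/t)^{1/2},
$$
and, by \eqref{ERR},
$$
|E(w)|\le Ct^{-1}(1+|s|/t)^{8N}\mathcal E(t),\qquad\text{where }\ \mathcal E(t)=\int_t^\infty(t/r)^{3/4}G(x,r)\frac{dr}r .
$$
Let $V(t)=\int_y^t\mathcal E(r)\,dr/r$. Because $G$ is bounded, Fubini's theorem gives $V(t)\le\frac43\int_y^tG(x,r)\,dr/r+C$. So \eqref{GAIN} implies that $|e^{\Phi(x+it)-\Phi(z)}|\le Ce^{-3\epsilon V(t)/4}$. After integrating in $s$, we see that this part of the integral is at most
$$
C\int_y^\infty V'(t)e^{-3\epsilon V(t)/4}\,dt\le C .
$$
This proves \eqref{ABS}. Thus $v$ is bounded, and it is plainly periodic. Its kernel is $1/(\pi(z-w))$ times a function that is analytic in $z$ and equals $1$ at $z=w$. Hence $\dbar v=E$, and $v$ is smooth.

Now let $1\le j\le N$. In the variables $(s,t)$, the kernel $k$ does not depend on $x$. By Lemmas~\ref{PHI} and \ref{RIC}, the $j$th derivative with respect to $x$ of the rest of the integrand is at most
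$$
C|e^{\Phi(w)-\Phi(z)}|\Bigl(\omega_j(z)|E(w)|+\sum_{m=1}^j\omega_{j-m}(z)\frac{\omega_m(w)}t\Bigr).
$$
By \eqref{ABS}, the first term contributes at most $C\omega_j(z)$ to $\partial_x^jv$. By \eqref{OM}, the $m$th term of the sum contributes at most $C\omega_j(z)$ times
$$
\int_\Pi|k(z,w)|\,(y/t)^m\,e^{(m/2+1/4)d(z,w)}\frac{dA(w)}t .
$$
This integral is independent of $z$. For $z=i$, \eqref{DIST} bounds its integrand by $C|w-i|^{-1}|w+i|^{-m/2-3/4}$, which is integrable because $m\ge1$. These bounds, together with the exponential decay of $E$ as $t\to\infty$, also justify differentiating under the integral sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT}]
With $u$ and $v$ as above, $\dbar(u-v)=\mu$. Put
$$
g_j=\gamma_j-\sum_k(u_{jk}-v_{jk})f_k .
$$
Then $\dbar g=0$, and $\sum f_jg_j=1$ because $u-v$ is antisymmetric. By \eqref{OM} and the preceding estimates, $|g^{(j)}|=|\partial_x^jg|\le C\omega_j$ for $0\le j\le N$. Being bounded and periodic, $g$ has the form $\tilde g(e^{iz})$ with $\tilde g$ bounded and analytic on $\D$.

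The function $e^{iNz}\tilde g^{(N)}(e^{iz})$ is a linear combination of $g',\ldots,g^{(N)}$. For $y\le1$ we have $\omega_1\ge c$, and hence $\omega_j=\omega_1^j\le C\omega_N$ for $j\le N$. Therefore $D^N\tilde g\le Ca$ on the annulus $\{e^{-1}\le|\zeta|<1\}$. The same inequality is trivial on the rest of $\D$.
\end{proof}

Any bounded analytic $f$ on $\D$ supplies a majorant of its own, namely
$$
f_N^\#(z)=e^{-Nd(z,0)/2}+\sup_{w\in\D}e^{-Nd(z,w)/2}D^Nf(w).
$$
This function is bounded and $N/2$-moderate, and it dominates $D^Nf$. Thus Theorem~\ref{MT} has the following form, in which no smoothness is assumed.

\begin{corollary}\label{ENV}
If $f=(f_1,\ldots,f_n)$ is bounded and analytic on $\D$ and $\inf|f|>0$, then for each $N\ge1$ there is a bounded analytic $g$ such that $\sum f_jg_j=1$ and $D^Ng\le Cf_N^\#$.
\end{corollary}

\section{Applications}

To show that an algebra has the corona property, it now suffices to check that the inequality $D^Ng\le Cf_N^\#$ carries membership in the algebra from $f$ to $g$. We begin with algebras for which this is immediate. Recall that the Bloch space $\B$ consists of the analytic functions $F$ for which $D^1F$ is bounded, and that $F\in\B_0$ if $D^1F(z)\to0$ as $|z|\to1$.

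\begin{theorem}\label{LB}
The algebra $H^\infty\cap\B_0$ has the corona property.
\end{theorem}

\begin{proof}
If $f_1,\ldots,f_n\in H^\infty\cap\B_0$, then $f_1^\#(z)$, formed from $f=(f_1,\ldots,f_n)$ with $N=1$, tends to $0$ as $|z|\to1$. Apply Corollary~\ref{ENV}.
\end{proof}

The multipliers of $\B$ are the bounded analytic functions $\psi$ satisfying $D^1\psi\le Ca$, where $a(z)=1/\log(e^2/(1-|z|^2))$; see \cite{BS}. This function is $1/2$-moderate. So the corona property for the multiplier algebra of $\B$ is a special case of Theorem~\ref{MT}.

Let $d\lambda=dA/(1-|z|^2)^2$. The integral $\int e^{-2d(z,w)}\,d\lambda(z)$ is finite and independent of $w$. For $0<p<\infty$, the sub-mean-value inequality on hyperbolic disks of radius $1$ gives
\begin{equation}\label{SUB}
f_N^\#(z)^p\le Ce^{-pNd(z,0)/2}+C\int_\D e^{-pNd(z,w)/2}(D^Nf(w))^p\,d\lambda(w).
\end{equation}
For a moderate weight $\rho$, not necessarily radial, let $B^p(\rho)$ be the Besov space of analytic functions $F$ such that $\int(D^NF)^p\rho\,d\lambda<\infty$ for some $N$. By Cauchy's estimates, the same then holds for all larger $N$. If the components of $f$ lie in $H^\infty\cap B^p(\rho)$, then \eqref{SUB} and Fubini's theorem show that $\int(f_N^\#)^p\rho\,d\lambda<\infty$ for large $N$. We have proved the following.

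\begin{corollary}
For every moderate weight $\rho$ and $0<p<\infty$, the algebra $H^\infty\cap B^p(\rho)$ has the corona property.
\end{corollary}

Next we consider weighted Hardy spaces. Suppose that $\beta$ satisfies \eqref{SO}. Then there is $\sigma\ge0$ such that
\begin{equation}\label{POLY}
\frac{\beta(m)}{\beta(k)}\le C\max\Bigl(\frac{m+1}{k+1},\frac{k+1}{m+1}\Bigr)^\sigma\quad\text{for all }k,m\ge0 .
\end{equation}
Fix an integer $J>\sigma$. For $j\ge0$, let $X_j$ be the weighted Hardy space with weight $\beta(k)(k+1)^{-j}$. Thus $X_0=H^2(\beta)$, and $F\in X_j$ if and only if $F'\in X_{j+1}$. Put
$$
\rho(z)=(1-|z|^2)\,\beta\bigl(\lfloor1/(1-|z|^2)\rfloor\bigr)^2,\qquad d\nu=\rho\,d\lambda .
$$
For $j\ge J$, \eqref{POLY} shows that
$$
\int_\D|z|^{2k}(1-|z|^2)^{2j}\,d\nu=\pi\int_0^1(1-t)^kt^{2j-1}\beta(\lfloor1/t\rfloor)^2\,dt
$$
is comparable to $\beta(k)^2(k+1)^{-2j}$. Hence, for $F$ analytic on $\D$,
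\begin{equation}\label{BERG}
F\in X_j\iff(1-|z|^2)^jF\in L^2(\nu)\qquad(j\ge J).
\end{equation}
In particular, $D^JF\in L^2(\nu)$ for $F\in H^2(\beta)$, and every bounded analytic function is a multiplier of $X_j$ for $j\ge J$.

The following description of the multipliers is of a kind familiar from the theory of Sobolev spaces (cf.\ \cite{MS}).

\begin{lemma}\label{MULT}
Let $N\ge J$. A bounded analytic function $g$ is a multiplier of $H^2(\beta)$ if and only if $D^Ng\cdot D^jF\in L^2(\nu)$ for all $F\in H^2(\beta)$ and $0\le j<J$.
\end{lemma}

\begin{proof}
By \eqref{BERG}, the condition says that $g^{(N)}H\in X_{j+N}$ whenever $H\in X_j$ and $0\le j<J$. We use the identity
\begin{equation}\label{LEI}
g^{(N)}H=\sum_{m=0}^N(-1)^m\binom Nm\bigl(gH^{(m)}\bigr)^{(N-m)} .
\end{equation}

Suppose that $g$ multiplies $X_0$. Since it also multiplies $X_j$ for $j\ge J$, the closed graph theorem and interpolation of weighted $\ell^2$ spaces show that it multiplies every $X_j$. So, for $H\in X_j$, each term on the right of \eqref{LEI} lies in $X_{j+N}$.

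Conversely, suppose that the condition holds, that $0\le j<J$, and that $g$ multiplies $X_k$ for all $k>j$. For $H\in X_j$, the left side of \eqref{LEI} and the terms with $m\ge1$ lie in $X_{j+N}$. Hence so does $(gH)^{(N)}$, which means that $gH\in X_j$. By downward induction, $g$ multiplies $X_0$.
\end{proof}

\begin{theorem}\label{WH}
Suppose that $\beta$ is slowly oscillating or, equivalently, that $H^2(\beta)$ is automorphism invariant. Then the multiplier algebra of $H^2(\beta)$ has the corona property.
\end{theorem}

\begin{proof}
Let $\psi=(\psi_1,\ldots,\psi_n)$ consist of multipliers, which are necessarily bounded, and suppose that $\inf|\psi|>0$. By Corollary~\ref{ENV} and Lemma~\ref{MULT}, it suffices to find $N\ge J$ such that
\begin{equation}\label{NEED}
\psi_N^\#\cdot D^jF\in L^2(\nu)\quad\text{for all }F\in H^2(\beta)\text{ and }0\le j<J .
\end{equation}

Let $z,w\in\D$ and $R=d(z,w)$, and let $\Delta$ be the hyperbolic disk with center $w$ and radius $R+1$. We have $|z-w|\le e^R(1-|w|^2)$. On $\Delta$, each of the functions $1-|\zeta|^2$ and $\rho(\zeta)$ varies by a factor of at most $Ce^{(4\sigma+2)R}$. Hyperbolic disks are convex, so $\Delta$ contains the hyperbolic disk of radius $1$ about each point of the segment $[w,z]$.

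Expand $F^{(j)}(z)$ by Taylor's formula at $w$, and estimate $F^{(J)}$ on the segment by the sub-mean-value inequality. This gives
$$
\rho(z)(D^jF(z))^2\le Ce^{\tau R}\Bigl(\rho(w)\sum_{m<J}(D^mF(w))^2+\int_\Delta(D^JF)^2\,d\nu\Bigr),
$$
where $\tau$ depends only on $\sigma$ and $J$. The right side is at most $Ce^{(\tau+2)R}\Lambda(w)$, where
$$
\Lambda(w)=\rho(w)\sum_{m<J}(D^mF(w))^2+\int_\D e^{-2d(w,\zeta)}(D^JF(\zeta))^2\,d\nu(\zeta)<\infty .
$$

Choose $N\ge\max(J,\tau+4)$. Then $\int e^{-Nd(z,w)}(D^jF(z))^2\,d\nu(z)\le C\Lambda(w)$. Using \eqref{SUB} with $p=2$, and then the boundedness of $D^N\psi$, we obtain
\begin{align*}
\int(\psi_N^\#\,D^jF)^2\,d\nu&\le C\Lambda(0)+C\int(D^N\psi)^2\Lambda\,d\lambda\\
&\le C\Lambda(0)+C\sum_{m<J}\int(D^N\psi\cdot D^mF)^2\,d\nu+C\int(D^JF)^2\,d\nu .
\end{align*}
The right side is finite by Lemma~\ref{MULT} and \eqref{BERG}, which proves \eqref{NEED}.
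\end{proof}

The example in \cite{AHMR} shows that the hypothesis on $\beta$ cannot simply be dropped. We close with the consequences for weighted composition operators.

\begin{theorem}\label{WCO}
Let $X$ be an automorphism-invariant weighted Hardy space or the Bloch space. Let $\phi_1,\ldots,\phi_n$ be automorphisms of $\D$, and suppose that each $W_j=W_{\psi_j,\phi_j}$ maps $X$ into itself. The following are equivalent.
\begin{itemize}
\item[(i)] $W_1X+\cdots+W_nX=X$.
\item[(ii)] $\inf_\D\sum|\psi_j|>0$.
\item[(iii)] There are bounded weighted composition operators $V_1,\ldots,V_n$ on $X$ such that $\sum W_jV_j=I$.
\end{itemize}
\end{theorem}

\begin{proof}
Each $\psi_j$ is a multiplier of $X$, because $\psi_jF=W_j(F\circ\phi_j^{-1})$, and $W_jX=\psi_jX$.

If (i) holds, the open mapping theorem lets us write each $F\in X$ as $\sum\psi_jF_j$ with $\|F_j\|\le C\|F\|$. The nonzero functional $e_z$ of evaluation at $z$ therefore satisfies $\|e_z\|\le C\sum|\psi_j(z)|\,\|e_z\|$, which gives (ii).

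If (ii) holds, the corona property provides multipliers $g_j$ with $\sum\psi_jg_j=1$. Then (iii) holds with $V_jF=(g_jF)\circ\phi_j^{-1}$. Clearly (iii) implies (i).
\end{proof}

For a single operator, Bourdon's theorem makes the assumption on the symbol unnecessary: a bounded operator $W_{\psi,\phi}$ on one of these spaces is invertible if and only if $\phi$ is an automorphism of $\D$ and $\psi$ is bounded away from $0$. That case needs only the corona theorem for one function, which is much easier and is known (cf.\ \cite{APRSS}). The construction of Section 2 is needed for $n\ge2$, where the solutions $g_j$ are no longer determined by the data and must be chosen.

\end{document}
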